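\documentclass[prl,amsfonts,amsmath,onecolumn]{revtex4}

\def\be{\begin{equation}}
\def\ee{\end{equation}}
\newcommand{\corr}[1]{\langle #1\rangle}
\def\Re{\mathop{\rm Re}}
\def\Im{\mathop{\rm Im}}
\def\tr{\mathop{\rm tr}}
\def\str{\mathop{\rm str}}
\def\Sdet{\mathop{\rm Sdet}}
\def\diag{\mathop{\rm diag}}
\def\erf{\mathop{\rm erf}}
\def\ad{\mathop{\rm ad}}

\begin{document}

\title{Density of states in the full crossover between normal and
superconducting symmetry classes}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We calculate the average density of states of a chaotic grain in contact
with superconductors, assuming neither a strong magnetic field nor a strong
coupling. All Grassmann integrals of the zero-dimensional $\sigma$-model are
done exactly, for any number of channels with arbitrary transparencies and
superconducting phases. For two tunnel contacts with the phase difference
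$\pi$ the result is a triple integral which covers the whole two-parameter
crossover between the classes AI, A, CI and C. The known A--C and CI--C
formulas are its boundary values. For the AI--CI crossover we also obtain
the slope of the density of states at the Fermi energy at any coupling.
\end{abstract}

\maketitle

\textbf{Introduction.}
On the scale of the level spacing, the spectrum of a chaotic grain is
governed by its symmetries \cite{Mehta,Efetov}. If spin is conserved, an
isolated grain belongs to the orthogonal class AI or to the unitary class A,
and its average density of states (DOS) is flat. Andreev reflection turns
these into the classes CI and C, where the DOS vanishes at the Fermi energy
\cite{AZ}. The four classes are the corners of a square whose coordinates
are a magnetic parameter $\alpha$ and a coupling $\gamma$, both running from
0 to $\infty$.

Exact results are available on two nontrivial sides of this square. The DOS
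on the side A--C ($\alpha=\infty$) was found by Frahm, Brouwer, Melsen and
Beenakker \cite{Frahm}. The side CI--C ($\gamma=\infty$) is equivalent to a
problem of nonintersecting random walks near a wall \cite{Nagao,Katori}.
Koziy and Skvortsov \cite{KS} expressed the DOS in the whole square as an
integral over Efetov's orthogonal $\sigma$-model manifold. They evaluated it
on the same two sides, where only four of the eight Grassmann variables
survive, and left the general case open. To our knowledge, neither the
interior of the square nor the side AI--CI has been solved since. For generic
superconducting phases a minigap opens. In that case the DOS is known in the
limit of many channels, from the mean-field theory \cite{Melsen} and from
studies of the gap edge and the subgap tail \cite{Vavilov,OSF01,OSF02}.

In this Letter we evaluate the integral in general. Equation (\ref{master})
gives the DOS for an arbitrary magnetic field and an arbitrary set of
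channels, transparencies and phases, as an ordinary integral of elementary
functions. For the model of Ref.~\cite{KS} it reduces to the triple integral
(\ref{main}), valid for all $\alpha$ and $\gamma$.

We use coordinates adapted to the breaking of time reversal, an idea due to
Altland, Iida and Efetov \cite{AIE} and also employed in Ref.~\cite{KS}. The
additional step is to factor the angular variables into an element of the
class C symmetry group and a triangular matrix. The group integral is
elementary, and the remaining Grassmann integral is a second-order
differential operator.

\medskip

\textbf{The $\sigma$-model.}
Let channel $j$ have the transparency $T_j=1/\cosh^2\beta_j$ and lead to a
superconductor with the phase $\varphi_j$. We put $x=\pi E/\delta$, where
$\delta$ is the mean quasiparticle level spacing. Our starting point is the
zero-dimensional $\sigma$-model of Refs.~\cite{OSF01,KS}, which applies in
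the ergodic regime well below the superconducting gap. The $8\times8$
supermatrix $Q$ acts in the Fermi-Bose (FB), Nambu and particle-hole spaces.
The Pauli matrices are $\sigma_{1,2,3}$ in the Nambu space and
$\tau_{x,y,z}$ in the particle-hole space. We take
$\str=\tr_{\rm B}-\tr_{\rm F}$, which is opposite in sign to Ref.~\cite{KS}.

The constraints on $Q$ are $Q^2=1$ and
\be
  Q=\begin{pmatrix}P&Q_+\\Q_-&\bar P\end{pmatrix}
   =Q_0+Q_1\sigma_1+Q_2\sigma_2+Q_3\sigma_3,
  \qquad \bar Q_\pm=Q_\pm .
\ee
The bar is an involution of $4\times4$ supermatrices which reverses the
order of factors. It acts as $\tau_x(\cdot)^T\tau_x$ on the BB block and as
$\tau_y(\cdot)^T\tau_y$ on the FF block, and it exchanges a BF block
$\theta$ with the FB block $\bar\theta=i\tau_y\theta^T\tau_x$. Note that
$\bar\tau_z=-\tau_z$ in both sectors.

The DOS in units of $1/\delta$ is
\be
\label{Z}
  \corr{\varrho}=\Im\,\partial_{x_B}Z\big|_{x_B=x_F=x+i0},
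  \qquad
  Z=\int DQ\,F(Q)\,e^{\frac i2\str\hat xQ_3},
\ee
where $\hat x=\diag(x_B\tau_z,x_F\tau_z)$ and $Z=1$ at $x_B=x_F$. The weight is
\be
\label{F}
  F=e^{\alpha\str Q_+Q_-}\prod_j\Sdet(1+e^{-2\beta_j}\Sigma_jQ)^{-1/2},
  \qquad
  \Sigma_j=\sigma_1\cos\varphi_j+\sigma_2\sin\varphi_j .
\ee
The parameter $\alpha$ is quadratic in the magnetic flux and is normalized
as in Ref.~\cite{KS}.

The superdeterminants can be halved in size. For $r=e^{-2\beta}$ we have
$\Sdet(1+r\Sigma Q)^2=\Sdet(1+r^2+r\{\Sigma,Q\})$. In the eigenbasis of
$\Sigma$, the matrix $\{\Sigma,Q\}/2$ has two diagonal blocks. Since
$Q^2=1$, they are intertwined by the off-diagonal block of $Q$ and have the
same spectrum. Hence
\be
\label{FX}
  F=e^{\alpha\str Q_+Q_-}\prod_j\Sdet(1+t_jX_j)^{-1/2},
  \qquad
  X_j=Q_0+\tfrac12(e^{i\varphi_j}Q_++e^{-i\varphi_j}Q_-),
  \qquad
  t_j=\frac{T_j}{2-T_j}.
\ee

For two identical tunnel contacts with the phases 0 and $\pi$, the terms
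linear in $t_j$ cancel, and one arrives at the model of Ref.~\cite{KS}:
\be
\label{FKS}
  F=\exp\Big[\alpha\str Q_+Q_-+\frac\gamma2\str(Q_0^2+Q_1^2)\Big],
  \qquad \gamma=\frac12\sum_jt_j^2 .
\ee
Both weights are invariant under $Q_a\to gQ_ag^{-1}$ with $\bar g=g^{-1}$.
These matrices form the class C group $G$, which we take to be the connected
component of OSp$(2|2)$.

\medskip

\textbf{Parametrization.}
We introduce the variables $\lambda\ge1$, $0\le\mu\le1$, $\chi\ge0$, two
angles $\phi$ and $\psi$, and the notations
\begin{gather}
  w=\cosh\chi,\qquad c=\cosh2\chi,\qquad p=\lambda w,\qquad
  K=e^{\chi\tau_y},\qquad v=\sqrt{\lambda^2-1},\qquad n=\sqrt{1-\mu^2},
  \nonumber\\
  b_\pm=ive^{\pm i\phi},\qquad f_\pm=ne^{\pm i\psi},\qquad
  \Omega=\lambda^2-\mu^2=v^2+n^2,\qquad \Gamma=p^2-\mu^2 .
\end{gather}
Up to an even element of $G$, the commuting part of $Q$ is the matrix
$Q^{(0)}$ with
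\be
  P^{(0)}=\diag(\lambda K\tau_z,\ \mu\tau_z),\qquad
  Q_\pm^{(0)}=\diag(b_\pm K^{\pm1},\ f_\pm).
\ee
The FF sector is a sphere $S^4$ with the measure $\mu^2d\mu\,d\psi$ times the
solid angle. The BB sector is a product of two hyperbolic planes with the
radial coordinates $\lambda$ and $w$. Its measure is $d\lambda\,d\phi\,dw$
times the second polar angle. The solid angle and the second polar angle
belong to $G$.

The full matrix is taken in the form
\be
\label{param}
  Q=\mathcal UQ^{(0)}\mathcal U^{-1},\qquad
  \mathcal U=\diag(U,\bar U^{-1}),\qquad
  U=g\begin{pmatrix}1&\theta\\0&1\end{pmatrix}_{\rm FB},\qquad
  \theta=\begin{pmatrix}\theta_1&\theta_2\\\theta_3&\theta_4\end{pmatrix},
\ee
with $g\in G$. At $g=1$ this gives
\be
\label{blocks}
  P=\begin{pmatrix}\lambda K\tau_z&\eta\\0&\mu\tau_z\end{pmatrix},\quad
  Q_+=\begin{pmatrix}b_+K+f_+\theta\bar\theta&f_+\theta\\
      f_+\bar\theta&f_+\end{pmatrix},\quad
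  Q_-=\begin{pmatrix}b_-K^{-1}&-b_-K^{-1}\theta\\
      -b_-\bar\theta K^{-1}&f_-+b_-\bar\theta K^{-1}\theta\end{pmatrix},
\ee
where $\eta=\mu\theta\tau_z-\lambda K\tau_z\theta$. The relation
$\str Q_+Q_-=-2\Omega$ holds with no nilpotent corrections.

The Grassmann variables will enter only through four bilinears, defined by
\be
  \theta\bar\theta=N_0+N_x\tau_x+N_y\tau_y,\qquad
  \theta\tau_z\bar\theta=N_z\tau_z .
\ee
Explicitly, $N_{0,z}=\theta_1\theta_4\mp\theta_2\theta_3$,
$N_x=\theta_1\theta_2+\theta_3\theta_4$ and
$N_y=i(\theta_1\theta_2-\theta_3\theta_4)$. Put
$\omega=\theta_1\theta_2\theta_3\theta_4$. Then
$N_x^2=N_y^2=N_z^2=-N_0^2=2\omega$, and all mixed products vanish. Thus two
linear combinations of the $N$'s multiply as
\be
\label{mink}
  AB=2\omega\;A\cdot B,
\ee
where the dot is the Minkowski product of their coefficients, with the
signature $(-,+,+,+)$. It is convenient to define
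\be
  e_k=\tfrac12\tr K^k\theta\bar\theta=N_0\cosh k\chi+N_y\sinh k\chi,
  \qquad \bar\theta K^k\theta=-e_k,
  \qquad e_k\cdot e_l=-\cosh(k-l)\chi .
\ee

To find the Berezinian of Eq.~(\ref{param}), it is enough to work at $g=1$,
since $DQ$ is invariant. An odd variation of $g$ has the BF block $\xi$ and
the FB block $-\bar\xi$. The FB block of $W=U^{-1}dU$ is then $-\bar\xi$. Its
BF block is $d\theta$ plus terms linear in $\xi$, and its even blocks are
linear in $\xi$. The Jacobian matrix is therefore triangular, and the
Berezinian does not depend on $\theta$.

At $\theta=0$ the Berezinian is the measure of the commuting sector divided
by the Pfaffian of the metric in the eight odd directions,
\be
  \str dQ^2=4\str(WPWP-WQ_+\bar WQ_--W^2).
\ee
An even $U$ acts on these directions with unit determinant, so we may set
$\chi=\phi=\psi=0$. The parts with $\bar W=\pm W$ are then orthogonal. For
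them the metric equals $\pm16[\lambda\mu N_z-(1\pm ivn)N_0]$, with the
bilinears built from the BF block of $W$. By Eq.~(\ref{mink}), the two
Pfaffians are proportional to $\lambda^2\mu^2-(1\pm ivn)^2=(v\mp in)^2$.
Their product is $\Omega^2$, so that
\be
\label{measure}
  DQ\propto\frac{d\lambda\,dw\,\mu^2d\mu}{\Omega^2}\;d\phi\,d\psi\;d^4\theta\;Dg ,
\ee
where $Dg$ is the Haar measure.

\medskip

\textbf{Integration over the class C group.}
The matrix $g$ appears only in the exponential in Eq.~(\ref{Z}). The integral
over it is of the Harish-Chandra type (see Ref.~\cite{Guhr} for unitary
supergroups) and can be done directly.

The odd generators of $G$ split into two abelian subalgebras, of charge
$\pm1$ with respect to $\tau_z$ in the BB block. Write
$g=e^{\zeta_+}e^{\zeta_-}g_0$ with $g_0$ even, so that
$Dg=d\zeta_+d\zeta_-dg_0$. Let first
$Q_3=\diag(\tilde p\tau_z,\tilde\mu\tau_z)$ and $Y=g_0Q_3g_0^{-1}$. There are
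no generators of charge $\pm2$, and hence
\be
  \str\hat xgQ_3g^{-1}=\str\hat xY-\str[\zeta_+,\hat x][\zeta_-,Y].
\ee
The Gaussian integral over $\zeta_\pm$ gives the determinants of $\ad\hat x$
and $\ad Y$ on the two subalgebras, which are $x_B^2-x_F^2$ and
$\tilde p^2-\tilde\mu^2$. The integral over $g_0$ is an average over a
two-sphere. Therefore
\be
\label{HC}
  \int Dg\,e^{\frac i2\str\hat xgQ_3g^{-1}}
  \propto\frac{x_B^2-x_F^2}{x_F}\,\Phi,\qquad
  \Phi=(\tilde p^2-\tilde\mu^2)\,h(\tilde p,\tilde\mu),\qquad
  h(p,\mu)=e^{ipx_B}\,\frac{\sin\mu x_F}{\mu}.
\ee

In our case $Q_3=(P-\bar P)/2$ has the diagonal blocks $p\tau_z$ and
$\mu\tau_z$, and the odd blocks $\eta/2$ and $-\bar\eta/2$. For $\Omega>0$ we
have $p>\mu$, so the odd blocks can be removed by an element of $G$.
Equation (\ref{HC}) then holds with $\tilde p$ and $\tilde\mu$ fixed by
$\str Q_3^2$ and $\Sdet Q_3$:
\be
\label{inv}
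  \tilde p^2-\tilde\mu^2=\Gamma-\frac{M_0}2,\qquad
  \frac{\tilde p}{\tilde\mu}=\frac p\mu+\frac{M_z}{4\mu^2}.
\ee
Here $M_0=\frac12\tr\eta\bar\eta$ and $M_z\tau_z=\eta\tau_z\bar\eta$, that is,
\be
\label{M}
  M_0=-\mu^2e_0-\lambda^2e_{-2}+2p\mu N_z,\qquad
  M_z=2\lambda\mu\,e_{-1}-(\lambda^2+\mu^2)N_z .
\ee
These satisfy $M_z\cdot M_z=-M_0\cdot M_0=\Omega^2$ and $M_0\cdot M_z=0$. The
solution of Eq.~(\ref{inv}) is
\be
  \tilde p=p-\frac{pM_0+\mu M_z}{4\Gamma}+\frac{p\,\Omega^2\omega}{4\Gamma^2},
  \qquad
  \tilde\mu=\mu-\frac{\mu M_0+pM_z}{4\Gamma}
  +\frac{(p^2+\mu^2)\,\Omega^2\omega}{8\mu\Gamma^2}.
\ee

All powers of $1/\Gamma$ cancel in the Taylor expansion of $\Phi$. The
coefficient of $\omega$ is
$(\Omega^2/16)(\partial_\mu^2+2\mu^{-1}\partial_\mu-\partial_p^2)h$, and $h$
is an eigenfunction of this operator. We obtain
\be
\label{Phi}
  \Phi=\Gamma h-\tfrac14M_0h_1-\tfrac14M_zh_2
  +\tfrac1{16}\Omega^2(x_B^2-x_F^2)\,h\,\omega ,
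\ee
where $h=h(p,\mu)$ and
\be
\label{h12}
  h_1=(2+p\,\partial_p+\mu\,\partial_\mu)h,\qquad
  h_2=(\mu\,\partial_p+p\,\partial_\mu)h .
\ee
The derivatives in Eq.~(\ref{h12}) treat $p$ and $\mu$ as independent.

\medskip

\textbf{Boundary term and normalization.}
For $\Im x_B>0$ the integrand decays exponentially, so there are no boundary
terms at infinity. Apart from the usual singularities of polar coordinates,
Eq.~(\ref{param}) fails only at $\Omega=0$. This is the class A manifold
$Q_\pm=0$. To isolate it, we insert
$1=\Theta(\Omega/\epsilon)+[1-\Theta(\Omega/\epsilon)]$, where $\Theta$ is
smooth, compactly supported and equal to 1 near zero.

Transversally to the class A manifold, $\Omega=-\frac12\str Q_+Q_-$ is a
nondegenerate quadratic form in four commuting and four anticommuting
coordinates. Rescaling them by $\sqrt\epsilon$ leaves the measure unchanged.
As $\epsilon\to0$, the first part therefore tends to the class A integral
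$Z_{\rm A}$, in which $F$ is restricted to $Q_\pm=0$. Its coefficient is
$\Theta(0)=1$ by the Parisi--Sourlas theorem \cite{PS,Efetov}.

In the second part we use Eq.~(\ref{measure}). At $v=n=0$ the matrices
(\ref{blocks}) depend on $\theta$ only through $\eta$, which there contains
just two independent Grassmann variables. The coefficient
$[\Phi F]_\omega$ of $\omega$ thus vanishes at $\Omega=0$ and is
$O(\sqrt\Omega)$ nearby. This is integrable with $d\lambda\,d\mu/\Omega^2$,
and the cutoff can be removed:
\be
\label{Zfull}
  Z=Z_{\rm A}+\mathcal N\,\frac{x_B^2-x_F^2}{x_F}\int d\Sigma\;
  \overline{[\Phi F]_\omega},
  \qquad
  \int d\Sigma\equiv\int_1^\infty\!d\lambda\int_1^\infty\!dw
  \int_0^1\frac{\mu^2d\mu}{\Omega^2}.
\ee
The long bar denotes the average over $\phi$ and $\psi$.

The constant $\mathcal N$ does not depend on $F$, so it can be found from the
isolated grain, $F=e^{-2\alpha\Omega}$. Only the last term of
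Eq.~(\ref{Phi}) contributes:
\be
\label{iso}
  Z-Z_{\rm A}=\frac{i\mathcal N}{16}\frac{(x_B^2-x_F^2)^2}{x_Bx_F}
  \int_1^\infty\frac{d\lambda}\lambda\,e^{i\lambda x_B}
  \int_0^1d\mu\,\mu\sin(\mu x_F)\,e^{-2\alpha\Omega}.
\ee
Here $Z$ is the average of $\det(x_F^2-H^2)/\det(x_B^2-H^2)$, with $H$ the
Hamiltonian of the grain in units of $\delta/\pi$. The coefficient of
$(x_B-x_F)^2$ is $-\corr{\tr G^R_x\tr G^A_{-x}}$ plus terms independent of
$\alpha$. The pair correlator of levels is $2\Re\corr{\tr G^R\tr G^A}$ plus a
constant. At $\alpha=0$, Eq.~(\ref{iso}) therefore says that the orthogonal
and unitary pair correlators differ by
\be
  \frac{\mathcal N}2\int_1^\infty d\lambda\,\frac{\sin\lambda x}\lambda
  \int_0^1d\mu\,\mu\sin\mu x .
\ee
The known difference \cite{Mehta} is the same expression without the
prefactor, so $\mathcal N=2$. For $\alpha>0$, Eq.~(\ref{iso}) then reproduces
the Pandey--Mehta crossover \cite{PM}.

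It remains to give the contribution of $Z_{\rm A}$ to the DOS. On the class A
manifold all four odd directions are generated by $G$. So $F$ reduces there
to a function $F_{\rm A}$ of $\frac12\str Q_3^2=w^2-1$:
\be
\label{FA}
  F_{\rm A}=\prod_j[1+t_j^2(w^2-1)]^{-1/2}\quad\text{for Eq.~(\ref{FX})},
  \qquad
  F_{\rm A}=e^{-\gamma(w^2-1)}\quad\text{for Eq.~(\ref{FKS})}.
\ee
In the second case the DOS is
$1-2\gamma x^{-1}\sin x\int_1^\infty w\cos(wx)F_{\rm A}\,dw$
\cite{Frahm,KS}. Integration by parts turns it into
\be
\label{rhoA}
  \varrho_{\rm A}=1-\frac{\sin2x}{2x}
  +\sin x\int_1^\infty dw\,\sin(wx)\,F_{\rm A}(w).
\ee
The first function in Eq.~(\ref{FA}) is a normalized superposition of
functions of the second kind, because
$(1+a)^{-1/2}=\pi^{-1/2}\int e^{-(1+a)s^2}ds$. By linearity,
Eq.~(\ref{rhoA}) holds for it as well.

\medskip

\textbf{Arbitrary contacts.}
Expand the weight as $F=F_0+F_1+F_2\omega$, with $F_1$ linear in the
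bilinears. Equations (\ref{Z}), (\ref{mink}), (\ref{Phi}) and (\ref{Zfull})
give our first main result,
\be
\label{master}
  \corr{\varrho(E)}=\varrho_{\rm A}+2\Im\int d\Sigma\,
  \Big[\,2\Gamma h\,\overline{F_2}-h_1\,\overline{F_1\cdot M_0}
  -h_2\,\overline{F_1\cdot M_z}\,\Big],
\ee
where now $h=e^{ipx}\sin(\mu x)/\mu$.

The weight (\ref{FX}) is an explicit function of the bilinears. The FF block
of $X_j$ is a scalar, and Eq.~(\ref{blocks}) yields
\be
\label{Fexpl}
  F=e^{-2\alpha\Omega}\prod_j(1+t_jX_{\rm F})\,
  \det\Big[1+t_jX_{\rm B}-\frac{t_j^2\,S}{1+t_jX_{\rm F}}\Big]^{-1/2}.
\ee
Here $S$ is the product of the BF block $(\mu\theta\tau_z+L\theta)/2$ of
$X_j$ and its conjugate, and
\begin{gather}
  X_{\rm B}=i\lambda\tau_x\sinh\chi+\tfrac12(b_+K+b_-K^{-1}+f_+\theta\bar\theta),
  \qquad
  X_{\rm F}=\tfrac12(f_++f_--b_-e_{-1}),
  \nonumber\\
  4S=L\,\theta\bar\theta\,\bar L-\mu^2\theta\bar\theta
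  +\mu N_z(\tau_z\bar L-L\tau_z),
  \qquad
  L=f_+-b_-K^{-1}-\lambda K\tau_z .
\end{gather}
In the $j$th factor, both $\phi$ and $\psi$ are shifted by $\varphi_j$. At
$N=0$ the eigenvalues of $X_{\rm B}$ are imaginary. The determinant thus never
vanishes, and one takes the principal root for each eigenvalue.

By Eq.~(\ref{mink}), the $N$'s in Eq.~(\ref{Fexpl}) may be treated as
ordinary numbers, with
\be
  F_1=\sum_aN_a\frac{\partial F}{\partial N_a}\Big|_{N=0},\qquad
  F_2=\Big(\frac{\partial^2}{\partial N_x^2}+\frac{\partial^2}{\partial N_y^2}
  +\frac{\partial^2}{\partial N_z^2}-\frac{\partial^2}{\partial N_0^2}\Big)F
  \Big|_{N=0}.
\ee
Hence Eq.~(\ref{master}) is a five-fold integral of elementary functions,
whatever the number of channels.

\medskip

\textbf{Crossover between the classes AI, A, CI and C.}
For the weight (\ref{FKS}) the two angular integrals can be done. Define
$R=\frac14\str(Q_+^2+Q_-^2)$. Squaring the matrices (\ref{blocks}), we find
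\begin{gather}
  R=-cv^2\cos2\phi-n^2\cos2\psi+R_1+(f_+^2+b_-^2)\,\omega,
  \nonumber\\
  R_1=b_+f_+e_1+f_+^2e_0+b_-f_-e_{-1}+b_-^2e_{-2}.
\end{gather}
Further, $\str Q_1^2=R-\Omega$ and
$\str Q_0^2=\str P^2-\str Q_3^2=2\Omega-2\Gamma+M_0$. With the notations
\be
  z_B=\gamma v^2/2,\qquad z_F=\gamma n^2/2,\qquad
  \mathcal E=e^{-\gamma\Gamma-(2\alpha-\gamma/2)\Omega},
\ee
this gives $F_0=\mathcal E\,e^{-cz_B\cos2\phi-z_F\cos2\psi}$ and
\be
  F_1=\frac\gamma2(M_0+R_1)F_0,\qquad
  F_2=\Big[\frac{\gamma^2}4(M_0+R_1)\cdot(M_0+R_1)
  +\frac\gamma2(f_+^2+b_-^2)\Big]F_0 .
\ee

Terms odd in $b_\pm$ vanish on averaging over $\phi$. Without them, the
required products are
\begin{align}
  R_1\cdot M_0&\to(\lambda^2+c\mu^2)\,b_-^2+(\mu^2+c\lambda^2)f_+^2,
  \nonumber\\
  R_1\cdot M_z&\to-2p\mu\,(b_-^2+f_+^2),
  \nonumber\\
  R_1\cdot R_1&\to2c\,(v^2n^2-b_-^2f_+^2)-b_+^2f_+^2-b_-^2f_-^2-b_-^4-f_+^4 .
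\end{align}
The average of $F_0e^{\pm2ik\phi}e^{\pm2il\psi}$ is
$(-1)^{k+l}\mathcal E\,I_{kl}$, where $I_{kl}=I_k(cz_B)I_l(z_F)$ is a product
of modified Bessel functions. Substitution into Eq.~(\ref{master}) gives our
second main result,
\be
\label{main}
  \corr{\varrho(E)}=\varrho_{\rm A}
  +\int_1^\infty\!d\lambda\int_1^\infty\!dw\int_0^1\frac{\mu^2d\mu}{\Omega^2}\;
  \mathcal E\,\Big[\,4\Gamma\mathcal K\,h+(\gamma\Omega^2I_{00}-2A_1)\,h_1
  +4p\mu A_2\,h_2\Big].
\ee
Here $h=\sin(px)\sin(\mu x)/\mu$, the functions $h_{1,2}$ are given by
Eq.~(\ref{h12}), and
\begin{align}
  \mathcal K&=\gamma A_1+A_2+A_3-\tfrac14\gamma^2\Omega^2I_{00},
  \nonumber\\
  A_1&=(\lambda^2+c\mu^2)\,z_BI_{10}-(\mu^2+c\lambda^2)\,z_FI_{01},
  \nonumber\\
  A_2&=z_BI_{10}-z_FI_{01},
  \nonumber\\
  A_3&=2z_Bz_F\,[\,cI_{00}+(1+c)I_{11}]-z_B^2I_{20}-z_F^2I_{02}.
\end{align}
All the $A_i$ are $O(\Omega^2)$ at small $\Omega$, so the integrand is
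bounded there. The AI--CI crossover is the limit $\alpha\to0^+$.

The same formula covers any set of tunnel contacts with
$\sum_jt_je^{i\varphi_j}=0$. After a common shift of the phases, only the
coefficient of $R$ in $\ln F$ changes. One should therefore replace $\gamma$
by $\frac12|\sum_jt_j^2e^{2i\varphi_j}|$ in $z_B$ and $z_F$, and nowhere else.

\medskip

\textbf{Comparison with known limits.}
At $\gamma=0$ the integrand in Eq.~(\ref{main}) vanishes and
$\corr\varrho=1$. At $\alpha\to\infty$ only $\varrho_{\rm A}$ remains.

At $\gamma\to\infty$ the integral is dominated by $w\to1$, where
$\mathcal E I_{kl}\to e^{-\gamma(w^2-1)-2\alpha\Omega}/(\pi\gamma vn)$. The
integral over $w$ gives $1/2\gamma$, so only the terms of order $\gamma^2$ in
$\mathcal K$ survive. At $c=1$ they add up to $\gamma^2(v^2-n^2)I_{00}$, and
\be
  \corr\varrho=1-\frac{\sin2x}{2x}
  +\frac2\pi\int_1^\infty\frac{d\lambda}v\int_0^1\frac{\mu\,d\mu}n\,
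  \frac{v^2-n^2}{v^2+n^2}\,\sin\lambda x\,\sin\mu x\;e^{-2\alpha\Omega}.
\ee
This is the CI--C formula of Ref.~\cite{KS}, including the prefactor, which
confirms $\mathcal N=2$ independently.

A gapped spectrum tests the term with $h_2$. Take one terminal, $\alpha=0$,
and $t_j\to0$ with $x_g=\sum_jt_j$ fixed. The Hamiltonian is then
$H\sigma_3+x_g\sigma_1$, so $\partial_{x_B}Z=ix/\sqrt{x^2-x_g^2}$. In our
variables $F_0=e^{x_g(n\cos\psi-ivw\cos\phi)}$ and
$F_1=-\frac12x_g(f_+e_0+b_-e_{-1})F_0$. To the order $x_g^2$,
Eq.~(\ref{Zfull}) gives
\be
  \partial_{x_B}Z=i+\frac{x_g^2}2\int d\Sigma\;\Omega\,
  \big[(p^2+w^2-n^2)h_1-2p\mu h_2\big].
\ee
For $x=i\kappa$ with $\kappa\gg1$, the bracket is
$2i(1-\kappa r)e^{-\kappa r}$ with $r=p-\mu$, and the measure reduces to
$r\,dr/2$. The integral equals $i/x^2$, as it should. Half of it comes from
$h_2$.

\medskip

\textbf{Weak coupling.}
Let $\gamma\to0$ with $x/\sqrt\gamma$ and $\alpha$ fixed. The relevant region
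in Eq.~(\ref{main}) is $\lambda\sim1$, $p\sim\gamma^{-1/2}$. Put
$s=v^2/\lambda^2$ and $z=\gamma p^2s$. Then $cz_B\to z$, $h\to x\sin px$, the
term with $h_2$ drops out, and
\be
  A_1\to\mu^2zI_1(z),\qquad
  \Gamma A_2\to\tfrac12\lambda^2zI_1(z),\qquad
  \Gamma A_3\to\gamma p^2n^2zI_0(z).
\ee
We integrate the term with $h_1$ by parts in $p$ and use
$\lambda^2n^2+\mu^2v^2=\Omega$. The result is
\be
\label{weak0}
  \corr\varrho=x\int_0^\infty dp\,\sin(px)\,e^{-\gamma p^2}
  \Big\{1+\int_1^\infty\frac{d\lambda}\lambda\,\Xi(\lambda)
  \Big[\frac{4z^2I_0(z)}{v^2}+2zI_1(z)\Big]\Big\},
  \qquad
  \Xi=\int_0^1\frac{\mu^2e^{-2\alpha\Omega}}\Omega\,d\mu .
\ee

Note that $zI_1=s\partial_sI_0$ and $z^2I_0=(s\partial_s)^2I_0$. Integration
by parts in $s$ turns the braces into $1+\int_0^1\Pi\,\partial_sI_0\,ds$, with
\be
  \Pi(s)=v^2(\Xi-\lambda\,\Xi')
  =e^{-2\alpha v^2}\Big[1+4\alpha v^2\int_0^1\mu^2e^{-2\alpha(1-\mu^2)}d\mu\Big],
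  \qquad v^2=\frac s{1-s}.
\ee
The last form follows by subtracting
$\partial_\mu(\mu^3e^{-2\alpha\Omega}/\Omega)$ under the integral. Thus
\be
\label{weak}
  \corr\varrho=x\int_0^\infty dp\,\sin(px)\,e^{-\gamma p^2}
  \int_0^1ds\,[-\Pi'(s)]\,I_0(\gamma p^2s).
\ee

The function $-\Pi'$ coincides with the distribution of the phase rigidity
$s=|\int\Psi^2d{\bf r}|^2$ of an eigenfunction $\Psi$ in the
orthogonal--unitary crossover. That distribution was found by van Langen,
Brouwer and Beenakker \cite{vL}, building on Ref.~\cite{SI}; their $\alpha^2$
is our $2\alpha$.

The coincidence has a simple explanation. A weak coupling only mixes a level
with its own hole partner. The matrix element $\Delta$ is a complex Gaussian
variable with the principal variances $2\gamma(1\pm s)$, and the DOS is the
average of $x\int_0^\infty\sin(px)J_0(p|\Delta|)\,dp$. This is
Eq.~(\ref{weak}). Since Ref.~\cite{vL} uses a different method, the agreement
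is an independent check of Eq.~(\ref{main}) at every $\alpha$.

At $\alpha=0$ we have $s=1$, and the dip takes the form
\be
  \corr\varrho=\sqrt{\frac\pi{8\gamma}}\;x\,e^{-x^2/16\gamma}\,
  I_0\Big(\frac{x^2}{16\gamma}\Big).
\ee

\medskip

\textbf{Low energies near the AI--CI line.}
Finally, let $\gamma$ be fixed, and let $x\to0$ with $x/\sqrt\alpha$ fixed.
The term linear in $x$ comes from $\lambda\sim1/x$. We use
$I_k(y)\simeq e^y(2\pi y)^{-1/2}[1-(4k^2-1)/8y]$. The contributions of the
relative order $z_B^2$ cancel, both in $\mathcal K$ and in the coefficient of
$h_1$. As a result, $\varrho_{\rm A}$ and the terms with $h_{1,2}$ are
$O(x^2)$, while
\be
  \mathcal E\mathcal K\simeq\sqrt{\frac{z_B}{2\pi c}}\;
  e^{-\gamma(w^2-1)-z_F-2\alpha\Omega}
  \Big\{\Big[(1+c)\Big(\gamma+\frac1c\Big)-2z_F\Big]I_0(z_F)+2z_FI_1(z_F)\Big\}.
\ee
The integral over $\lambda$ is now
$\int\lambda^{-1}\sin(\lambda wx)e^{-2\alpha\lambda^2}d\lambda$, which gives
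an error function. The integral over $\mu$ is expressed through
\be
  a(\gamma)=\int_0^1\mu^2e^{-z_F}I_0(z_F)\,d\mu
  =\frac12\int_0^1(1-s^2)\,e^{-\gamma s^2}ds ,
\ee
both sides being one third of the average of $e^{-\gamma s^2}$, with $s$ a
Cartesian coordinate on $S^4$. We find
\be
\label{low}
  \corr\varrho\simeq x\sqrt{\pi\gamma}\int_1^\infty dw\,
  \frac{w^2e^{-\gamma(w^2-1)}}{\sqrt c}
  \Big[(1+c)\Big(\gamma+\frac1c\Big)a+2\gamma a'\Big]
  \erf\frac{wx}{\sqrt{8\alpha}} .
\ee
This describes how a small field changes the linear behavior of the DOS to a
quadratic one, at any coupling. For $\gamma\to\infty$ it reduces to
$(\pi x/4)\erf(x/\sqrt{8\alpha})$, as found in Ref.~\cite{KS}.

At $\alpha=0$, Eq.~(\ref{low}) simplifies by means of the identities
\be
  \partial_w\frac{w^3e^{-\gamma w^2}}{\sqrt c}
  =\Big[3-(1+c)\Big(\gamma+\frac1c\Big)\Big]\frac{w^2e^{-\gamma w^2}}{\sqrt c},
  \qquad
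  3a+2\gamma a'=\int_0^1e^{-\gamma s^2}ds .
\ee
The slope of the DOS in the AI--CI crossover is then
\be
\label{slope}
  \lim_{x\to0^+}\frac{\corr\varrho}x
  =\sqrt{\pi\gamma}\,a(\gamma)+\frac\pi2\erf(\sqrt\gamma)
  \int_1^\infty\frac{w^2e^{-\gamma(w^2-1)}}{\sqrt{2w^2-1}}\,dw .
\ee
It equals $\sqrt{\pi/8\gamma}$ for $\gamma\ll1$. For $\gamma\gg1$ it
approaches the class CI value as $(\pi/4)(1+1/2\gamma)$.

\medskip

\textbf{Conclusion.}
We have reduced the zero-dimensional $\sigma$-model for the DOS of a grain
with superconducting contacts to the ordinary integral (\ref{master}), which
holds for any magnetic field, transparencies and phases. Its special case
(\ref{main}) solves the two-parameter crossover problem formulated in
Ref.~\cite{KS}. The results are exact within the $\sigma$-model and share its
assumptions: ergodic dynamics, conserved spin, noninteracting quasiparticles,
and energies well below the superconducting gap.

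\end{document}
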